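\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\oo}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\GW}{\mathrm{GW}}

\begin{document}

\title[Calabi--Yau threefolds with a symplectic hypersurface]{Boundedness of Calabi--Yau threefolds with a symplectic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to deformations and flops, only finitely many Calabi--Yau threefolds contain a symplectic four-manifold of Kodaira dimension $0$ or $1$. The same holds in Kodaira dimension $2$ once $c_1^2$ of the minimal model is bounded. This extends the boundedness of elliptic and fibred Calabi--Yau threefolds to symplectic and pseudoholomorphic fibrations. The result follows from a comparison of two minimal model programs: blowing down the exceptional spheres of the four-manifold corresponds to a sequence of flops of the threefold, after which the class of the four-manifold is nef.
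\end{abstract}

\maketitle

\section{Introduction}

A \emph{Calabi--Yau threefold} is a smooth, simply connected, complex projective threefold $X$ with trivial canonical bundle. It satisfies $H^1(\oo_X)=H^2(\oo_X)=0$, so $\operatorname{Pic}X=H^2(X,\zz)$. Yau conjectured that these threefolds fall into finitely many deformation types.

The main evidence comes from fibrations. Gross \cite{Gro94} proved birational boundedness of elliptic Calabi--Yau threefolds. Di Cerbo and Svaldi \cite{DCS21} treated elliptic fibrations with a section up to dimension five, and the restriction on the dimension was removed in \cite{BDCS24}. By \cite{FHS25,EFGMS25}, Calabi--Yau threefolds with a holomorphic fibration of any kind form a bounded family. Recent preprints bound the Hodge numbers of all Calabi--Yau threefolds \cite{Xu26a} and the number of deformation types on a fixed manifold \cite{Li26}.

These boundedness theorems for fibrations start from a holomorphic map. Differential geometry rarely supplies one. When a K\"ahler metric collapses with bounded curvature along nearly complex directions, for instance, the fibres are only symplectic, and they exist only over part of the base. We show that a single symplectic submanifold is enough.

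A \emph{symplectic hypersurface} of $X$ is a closed connected real four-dimensional submanifold $F\subset X$ on which some K\"ahler form of $X$ is nondegenerate. We write $F_0$ for a symplectic minimal model of $F$ and $\kappa(F)\in\{-\infty,0,1,2\}$ for its symplectic Kodaira dimension; see \S\ref{four.sec}. The value $-\infty$ occurs exactly for rational and ruled manifolds.

\begin{theorem}\label{main}
Fix an integer $v\ge0$. Up to deformations and flops, there are finitely many Calabi--Yau threefolds containing a symplectic hypersurface $F$ such that
\begin{enumerate}
\item $F$ is not rational or ruled, and
\item $c_1^2(F_0)\le v$.
\end{enumerate}
Those for which $F$ can be chosen minimal have finitely many deformation types.
\end{theorem}

Condition (2) is automatic when $\kappa(F)$ is $0$ or $1$. In that case nothing is assumed about the volume of $F$, its topology or its homology class. In general, the theorem shows that a given four-manifold which is not rational or ruled occurs as a symplectic hypersurface in only finitely many Calabi--Yau threefolds, up to deformations and flops.

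\begin{corollary}\label{fibration.cor}
There are finitely many deformation types of Calabi--Yau threefolds $X$ with a K\"ahler form $\omega$ satisfying one of the following:
\begin{enumerate}
\item $X$ contains an $\omega$-symplectic hypersurface with trivial normal bundle, for example a fibre of a symplectic Lefschetz fibration;
\item for some $\omega$-tame almost complex structure $J$ there is a nonconstant $J$-holomorphic map $X\to\pp^N$ of real rank at most $4$ everywhere.
\end{enumerate}
Each such $X$ has an arbitrarily small deformation with a holomorphic fibration.
\end{corollary}

Case (2) includes pseudoholomorphic elliptic fibrations over projective surfaces, with arbitrary singular fibres and without a section.

The class of a symplectic hypersurface is not known in advance to be effective, or even pseudoeffective. Theorem~\ref{main} rests on the following description of it. Here $\nu$ denotes numerical dimension.

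\begin{theorem}\label{nef}
Let $F\subset X$ be a symplectic hypersurface of a Calabi--Yau threefold, and assume that $F$ is not rational or ruled. Then there are an arbitrarily small deformation $X_t$ of $X$ and a finite sequence of flops $X_t\dashrightarrow X'$ such that the class $D$ on $X'$ corresponding to $[F]$ is nef, and
\[
\nu(D)=\kappa(F)+1,\qquad D^3=c_1^2(F_0),\qquad c_2(X')\cdot D=c_2(F_0)-c_1^2(F_0).
\]
The flopped rays are exactly those spanned by the exceptional spheres of $F\to F_0$. In particular $X'=X_t$ if $F$ is minimal.
\end{theorem}

This also constrains $F$. The following inequality is stronger than the Bogomolov--Miyaoka--Yau inequality $c_1^2\le3c_2$.

\begin{corollary}\label{bmy.cor}
If $F$ is a symplectic hypersurface of a Calabi--Yau threefold and is not rational or ruled, then $c_1^2(F_0)\le c_2(F_0)$.
\end{corollary}

Finally, Yau's conjecture becomes an existence problem in symplectic topology.

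\begin{corollary}\label{yau.cor}
Calabi--Yau threefolds have finitely many deformation types if and only if there is an integer $v$ such that every deformation type has a member containing a minimal symplectic hypersurface $F$ with $\kappa(F)\ge0$ and $c_1^2(F)\le v$.
\end{corollary}

These results fall short of Yau's conjecture: we do not know how to construct such a hypersurface in general. They are also confined to dimension three, and their content lies in Picard number at least two. In Picard number one, $[F]$ is automatically ample.

One input deserves mention here. When $c_1^2(F_0)=c_2(F_0)=0$, Theorem~\ref{main} and Corollaries~\ref{fibration.cor} and~\ref{yau.cor} use the semiampleness of nef divisors from the recent preprint \cite{Ope26}. The remaining cases do not, nor do Theorem~\ref{nef} and Corollary~\ref{bmy.cor}.

\subsection{Strategy of the proof}

We follow the ray $[\omega]+s[F]$, $s\ge0$, through the nef cones of the birational models of $X$. The idea of detecting the walls of a nef cone by Gromov--Witten invariants is due to Wilson \cite{Wil97,Wil99}, who used it to compare two K\"ahler structures. Here it is applied to a class which has no K\"ahler interpretation.

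The first step is symplectic. We compute the Gromov--Witten invariants, in all genera, of the classes on which $[F]$ is negative. They are those of the exceptional spheres of $F$, viewed as disjoint $(-1,-1)$-curves. To prove this we flop the spheres in the almost complex category. The resulting manifold need not be symplectic, so we use it only to evaluate intersection numbers.

The second step is algebraic. We show that no divisorial contraction of a very general Calabi--Yau threefold has such invariants. For a divisor contracted to a curve this follows from Wilson's work. For a divisor contracted to a point we use anticanonical curves, which have arithmetic genus one. Their count for smooth del Pezzo surfaces appears in \cite{KKV99}; our argument also covers singular and non-normal surfaces.

In the last step, the inequalities of Taubes and Liu on $F_0$ keep the ray inside the big cone. It therefore crosses finitely many flopping walls and then stays in one nef cone.

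The next example shows that neither the flops nor the hypothesis on $F$ can be removed from Theorem~\ref{nef}.

\begin{example}
A general quintic threefold containing a plane has $16$ nodes and two projective small resolutions $X$ and $X'$. The quartic surfaces residual to the plane form a K3 fibration on $X'$. On $X$ a general such surface $F$ contains the $16$ exceptional curves, and is a K3 surface blown up at $16$ points. Thus $F^3=-16$, and $[F]$ is nef on no deformation of $X$. The plane lifts to a copy of $\pp^2$ in $X$ with normal bundle $\oo(-3)$. This is a minimal symplectic hypersurface whose class is not nef on any model.
\end{example}

The paper is organized as follows. In \S\ref{prelim.sec} we state the results that we use. The first two steps are carried out in \S\ref{sympl.sec} and \S\ref{div.sec}. The theorems are proved in \S\ref{proof.sec} and the corollaries in \S\ref{cor.sec}.

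\section{Preliminaries}\label{prelim.sec}

Curve classes are taken in $H_2(X,\zz)$ modulo torsion, and curve-counting invariants are summed over torsion. We identify cohomology groups along deformations by parallel transport. Across flops we identify divisor classes by strict transform, and curve classes by duality.

\subsection{Symplectic four-manifolds}\label{four.sec}

An \emph{exceptional sphere} in a closed symplectic four-manifold $F$ is an embedded symplectic sphere of square $-1$. We call $F$ \emph{minimal} if it has none. Blowing down a maximal disjoint collection of exceptional spheres gives a minimal model $F_0$ \cite{McD90}. We call $F$ \emph{rational or ruled} if $F_0$ is $\pp^2$ or a sphere bundle over a surface. These properties are invariant under deformation of the symplectic form.

\begin{theorem}[{\cite{Tau96,Liu96,MS96}}]\label{four.thm}
Let $(F_0,\omega_0)$ be minimal and not rational or ruled, and put $K_0=-c_1(F_0)$. Then
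\begin{enumerate}
\item $K_0^2\ge0$ and $K_0\cdot[\omega_0]\ge0$;
\item $K_0\cdot C\ge0$ for every closed curve $C$ which is holomorphic for some $\omega_0$-tame almost complex structure.
\end{enumerate}
\end{theorem}

Part (2) is stated in \cite[Corollary~1.5]{MS96} for connected embedded symplectic surfaces. A simple pseudoholomorphic curve can be perturbed to such a surface in the same class \cite{McD91}.

For $F$ not rational or ruled, the Kodaira dimension $\kappa(F)$ of \cite{Li06} is the degree of the polynomial $s\mapsto([\omega_0]+sK_0)^2$.

\subsection{Curve counting}

Let $N_{g,\gamma}(X)$ be the genus $g$ Gromov--Witten invariant of a nonzero class $\gamma$. It is invariant under deformations, and can be computed with any almost complex structure tamed by a K\"ahler form. For a ray $R$ in $H_2(X,\mathbb R)$ put
\[
\GW_R(X)=\sum_{0\ne\gamma\in R}\ \sum_{g\ge0}N_{g,\gamma}(X)\,\lambda^{2g-2}\,x^\gamma .
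\]
The numbers $n_\gamma$ are defined by $N_{0,\gamma}=\sum_{d\mid\gamma}d^{-3}n_{\gamma/d}$.

Consider a curve of class $e$ with a neighbourhood isomorphic to one of the zero section in $\oo_{\pp^1}(-1)^{\oplus2}$. By \cite{FP00}, the stable maps onto this curve contribute
\[
\Phi_e=\sum_{d\ge1}\frac{x^{de}}{d\,\bigl(2\sin(d\lambda/2)\bigr)^2}.
\]
This series has $n_e=1$ and $n_{de}=0$ for $d>1$. Under the substitution $-q=\exp(i\lambda)$,
\begin{equation}\label{conifold}
\exp\Phi_e=\prod_{m\ge1}\bigl(1-(-q)^mx^e\bigr)^m .
\end{equation}

A \emph{stable pair} is a pure one-dimensional sheaf $G$ with a section whose cokernel has finite support \cite{PT09}. Let $P_{n,\gamma}$ be the virtual number of stable pairs with $\chi(G)=n$ and $[G]=\gamma$. If their moduli space $M$ is smooth and connected, then $P_{n,\gamma}=(-1)^{\dim M}\chi_{\rm top}(M)$.

\begin{theorem}[{\cite{Par23}}]\label{mnop}
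On a Calabi--Yau threefold, each series $\sum_nP_{n,\gamma}q^n$ is the Laurent expansion of a rational function, and under $-q=\exp(i\lambda)$ one has
\[
1+\sum_{\gamma\neq0}\sum_nP_{n,\gamma}\,q^nx^\gamma=\exp\Bigl(\sum_R\GW_R(X)\Bigr).
\]
\end{theorem}

\subsection{Contractions and flops}

Inside the big cone, the nef cone of a Calabi--Yau threefold is locally rational polyhedral. Its facets there correspond to birational contractions of extremal rays \cite{Kaw88,Wil92}. Such a contraction is small, or contracts a prime divisor to a point, or contracts a prime divisor to a curve.

\begin{theorem}\label{flop.thm}
Let $R$ be the ray of a small extremal contraction of a Calabi--Yau threefold $Y$, and let $Y^+$ be the flop.
\begin{enumerate}
\item $Y^+$ is a Calabi--Yau threefold. The Kuranishi spaces of $Y$ and $Y^+$ can be identified so that corresponding fibres are isomorphic in codimension one \cite{Kol89,KM92}.
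\item The numbers $n_\gamma$, $\gamma\in R$, are nonnegative integers. Finitely many of them, and at least one, are nonzero. For every divisor class $M$,
\[
M^3_{Y^+}=M^3_Y-\sum_{\gamma\in R}n_\gamma(M\cdot\gamma)^3,\qquad
c_2(Y^+)\cdot M=c_2(Y)\cdot M+2\sum_{\gamma\in R}n_\gamma\,M\cdot\gamma
\]
\cite{Wil99}.
\item $\GW_{R'}(Y^+)=\GW_{R'}(Y)$ for every ray $R'\ne\pm R$ \cite{LR01}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{typeIII.thm}
Suppose that an extremal contraction of a Calabi--Yau threefold $Y$ maps a divisor $E$ onto a curve $C$. Then $C$ is smooth \cite{Wil92}. Let $g$ be its genus and $\ell$ the class of a fibre of $E\to C$.
\begin{enumerate}
\item $n_\ell=2g-2$ \cite{Wil99}.
\item If $g\ge1$, then $E$ does not deform with $Y$ over the whole Kuranishi space \cite{Wil92,Wil97,Gro97}.
\end{enumerate}
\end{theorem}

\subsection{Boundedness}

\begin{theorem}\label{bound.thm}
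The following classes of Calabi--Yau threefolds are bounded, and hence have finitely many deformation types:
\begin{enumerate}
\item for fixed $v$, those with a nef divisor $D$ such that $0<D^3\le v$ \cite[Corollary~1.6]{Bir23};
\item those with a fibration onto a curve or a surface \cite{FHS25,EFGMS25}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{semiample.thm}
Every nef divisor $D$ on a Calabi--Yau threefold $Y$ is semiample.
\end{theorem}

If $D^3>0$ this is the base point free theorem, and if $c_2(Y)\cdot D>0$ it is in \cite{Ogu93}. The remaining case follows from \cite{Ope26}; see also \cite[\S1.3]{Xu26b} and \cite[Lemma~15.1]{Li26}.

\section{Curves that are negative on a symplectic hypersurface}\label{sympl.sec}

In this section $\omega$ is a K\"ahler form on a Calabi--Yau threefold $X$, and $F$ is an $\omega$-symplectic hypersurface which is not rational or ruled. We write $D\in H^2(X,\zz)$ for its Poincar\'e dual. Since $c_1(X)=0$, we have $D|_F=K_F$.

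Let $e_1,\dots,e_k$ be a maximal disjoint collection of exceptional spheres in $F$, and put $a_i=\int_{e_i}\omega$. Then $D\cdot e_i=-1$. In particular, two of the classes $[e_i]$ are proportional only if they are equal.

\begin{proposition}\label{gw.prop}
For every ray $R$ with $D\cdot R<0$,
\[
\GW_R(X)=\sum_{i:\,[e_i]\in R}\Phi_{e_i}.
\]
\end{proposition}

\subsection{An almost complex flop}

The normal bundle of $e_i$ in $F$ has degree $-1$, and so does the restriction to $e_i$ of the normal bundle of $F$. By the symplectic neighbourhood theorem, a neighbourhood of $e_i$ in $F$ is the blow-up of a ball in $\mathbb C^2$, with the form
\[
\tfrac{i}{2\pi}\,\partial\bar\partial\bigl(|z|^2+a_i\log|z|^2\bigr).
\]
Using the symplectic normal bundle of $F$, extend this to an identification of a neighbourhood $U_i$ of $e_i$ in $X$ with a neighbourhood of the zero section in $\oo(-1)\oplus\oo(-1)$, in which $F$ is the first summand. The standard complex structure is compatible with $\omega$ at the points of $e_i$. It is therefore tame on $\overline U_i$ after shrinking. We extend these structures to an $\omega$-tame almost complex structure $J$ on $X$ which preserves $TF$.

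Let $(X^+,J^+)$ be the closed almost complex manifold obtained by performing the Atiyah flop in each $U_i$. Let $e_i^+$ be the new spheres, so that
\[
X\setminus\textstyle\bigcup e_i=X^+\setminus\bigcup e_i^+ .
\]
The spheres have real codimension four, hence $c_1(X^+)=0$.

The closure $F^+$ of $F\setminus\bigcup e_i$ is a smooth $J^+$-holomorphic hypersurface. Near $e_i^+$ it is one fibre of $\oo(-1)^{\oplus2}\to e_i^+$. Thus $F^+\cdot e_i^+=1$, and $F^+$ is the blow-down $F_0$ of $F$.

Near the origin, replace the potential above by its regularized maximum with $|z|^2-B$, for a large constant $B$. This gives a blown-down symplectic form $\omega_0$ on $F_0$ which tames $J^+$. In $H^2(F,\mathbb R)$ we have
\begin{equation}\label{classes}
[\omega]|_F=[\omega_0]-\sum a_ie_i,\qquad K_F=K_0+\sum e_i .
\end{equation}

\begin{lemma}\label{plus.lem}
Every closed $J^+$-holomorphic curve $C$ in $X^+$ satisfies $F^+\cdot C\ge0$.
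\end{lemma}

\begin{proof}
We may assume that $C$ is irreducible. If $C\not\subset F^+$, this is positivity of intersections \cite[Proposition~7.1]{CM07}. If $C\subset F^+$, then $F^+\cdot C=K_0\cdot C$ because $c_1(X^+)=0$, and Theorem~\ref{four.thm}(2) applies.
\end{proof}

\subsection{Perturbing the almost complex structure}

Consider the tame almost complex structures which agree with $J$ on $\bigcup\overline U_i$. The only closed curve in $\overline U_i$ is $e_i$. So every other simple curve has injective points outside $\bigcup\overline U_i$, and the usual transversality theory applies to it; see \cite{IP18}.

Simple curves of any genus in $X$ have expected dimension zero. Those with a marked point mapping to $e_i$ have expected real dimension $2-4<0$. We can therefore choose such structures $J_\nu$, converging smoothly to $J$, for which every simple $J_\nu$-curve other than the $e_i$ is disjoint from $\bigcup e_i$. We do not require $F$ to be $J_\nu$-holomorphic.

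\begin{lemma}\label{limit.lem}
Fix $g$ and $A$. For $\nu$ large, every simple $J_\nu$-curve $C$ of genus at most $g$ and $\omega$-area at most $A$, other than the $e_i$, satisfies $D\cdot C\ge0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are such curves $C_\nu$ with $D\cdot C_\nu\le-1$. By Gromov compactness in $X$, we may assume that they converge as currents to
\[
\sum_jm_j\Gamma_j+\sum_id_ie_i .
\]
Here $m_j>0$, $d_i\ge0$, and the $\Gamma_j$ are irreducible $J$-curves different from the $e_i$.

Each $\Gamma_j$ meets $\bigcup e_i$ in finitely many points. The flop is bimeromorphic on $U_i$, so $\Gamma_j$ has a strict transform $\Gamma_j^+$. This is a closed $J^+$-curve meeting $\bigcup e_i^+$ in finitely many points.

A tubular neighbourhood of $e_i^+$ retracts onto $e_i^+$, and $F^+\cdot e_i^+=1$. Hence the Poincar\'e dual of $F^+$ is represented by a closed form $\theta$ which, near each $e_i^+$, is the pullback of a positive area form under the holomorphic projection to $e_i^+$. There $\theta$ is nonnegative on complex lines.

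Let $\rho\colon X^+\to[0,1]$ be smooth, equal to $0$ near $\bigcup e_i^+$, and equal to $1$ outside a small neighbourhood $W$ of $\bigcup e_i^+$. The curve $C_\nu$ avoids $\bigcup e_i$, so we may regard it as a closed surface in $X^+$, holomorphic in $W$. Therefore
\[
-1\ \ge\ D\cdot C_\nu=F^+\cdot C_\nu=\int_{C_\nu}\theta\ \ge\ \int_{C_\nu}\rho\,\theta .
\]
The form $\rho\,\theta$ is smooth on $X$ and vanishes near $\bigcup e_i$. Letting $\nu\to\infty$ gives $-1\ge\sum_jm_j\int_{\Gamma_j^+}\rho\,\theta$. As $W$ shrinks, the right-hand side tends to $\sum_jm_j\,F^+\cdot\Gamma_j^+$ by dominated convergence. This contradicts Lemma~\ref{plus.lem}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gw.prop}]
Fix $g$ and a class $\gamma$ with $D\cdot\gamma<0$. Choose $\nu$ as in Lemma~\ref{limit.lem}, with $A=[\omega]\cdot\gamma$. Consider a connected $J_\nu$-holomorphic stable map of genus $g$ and class $\gamma$.

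Each nonconstant component covers a simple curve of genus at most $g$ and area at most $A$. One of these curves is $D$-negative, so by the lemma it is some $e_i$. No other simple curve meets $e_i$. By connectedness, the image of the stable map is $e_i$.

The moduli space is thus the disjoint union, over $i$, of the spaces of stable maps onto $e_i$. Near $e_i$, the structure $J_\nu$ is the standard one on $\oo(-1)^{\oplus2}$. Each of these spaces therefore contributes the corresponding coefficient of $\Phi_{e_i}$.
\end{proof}

\section{Divisorial contractions}\label{div.sec}

We now show that the invariants in Proposition~\ref{gw.prop} can only belong to a flop.

\begin{proposition}\label{typeII.prop}
Let $\pi\colon Y\to Z$ be an extremal contraction of a Calabi--Yau threefold which maps a prime divisor $E$ to a point, and put $d=E^3>0$. Let $\gamma$ be the class in the contracted ray with $-E\cdot\gamma=d$. Then
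\[
P_{0,\gamma}=(-1)^d(d+1).
\]
\end{proposition}

\begin{proof}
The surface $E$ is integral and Gorenstein. The line bundle $L=\oo_E(-E)$ is ample, $L^2=d$, and $L^{-1}$ is the dualizing sheaf. Degrees of curves are taken with respect to $-E$.

Kawamata--Viehweg vanishing gives $R^p\pi_*\oo_Y(-jE)=0$ for $p>0$ and $j\ge0$. Hence
\begin{equation}\label{vanishing}
H^p(E,L^j)=0\qquad(p>0,\ j\ge0).
\end{equation}
The quadratic polynomial $\chi(L^j)$ has leading coefficient $d/2$. It equals $1$ at $j=0$, and by Serre duality also at $j=-1$. So $\chi(L^j)=1+dj(j+1)/2$, and $|L|\cong\pp^d$. Every $B\in|L|$ has class $\gamma$ and satisfies $\chi(\oo_B)=0$.

\medskip\noindent\textbf{Claim.} \emph{Let $C\subset Y$ be a Cohen--Macaulay curve of degree $d$, supported on $E$, with $H^1(\oo_C)\ne0$. Then $C\in|L|$.}
\medskip

Filter $\oo_C$ by the powers of the ideal of $E$. The graded pieces are $\oo_{C_j}\otimes L^j$, for subschemes $C_j\subset E$ of dimension at most one whose degrees add up to $d$. One of these pieces has nonzero $H^1$. Let $I\subset\oo_E$ be the ideal of the corresponding $C_j$. By \eqref{vanishing} and Serre duality,
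\[
0\ne H^1(\oo_{C_j}\otimes L^j)\cong H^2(I\otimes L^j)\cong\operatorname{Hom}(I,L^{-j-1})^\vee .
\]
A nonzero map $I\to L^{-j-1}$ is injective, since $E$ is integral. Its cokernel $Q$ has support of dimension at most one. Comparing Hilbert polynomials gives
\[
d\ \ge\ \deg C_j=(j+1)d+\deg Q .
\]
Thus $j=0$ and $Q$ has finite support. As $E$ is $S_2$, the inclusion $I\subset\oo_E$ extends to a map $L^{-1}\to\oo_E$. Its image is the ideal of a divisor $B\in|L|$ with $B\subset C_0\subset C$. The curves $B$ and $C$ have the same degree, and $\oo_C$ is pure. Hence $C=B$, which proves the claim.

\medskip
Now take a stable pair of class $\gamma$ with $\chi(G)=0$. Its section generates the structure sheaf of a Cohen--Macaulay curve $C$ of degree $d$, supported on $E$, with $\chi(\oo_C)\le0$. So $H^1(\oo_C)\ne0$, and $C\in|L|$ by the claim. Then $\chi(\oo_C)=0$ and $G=\oo_C$. The moduli space is therefore an open and closed subscheme $M$ of the Hilbert scheme of $Y$, and $|L|\to M$ is bijective.

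It remains to show that $M$ is smooth. The normal bundle of $C\in|L|$ fits into
\[
0\to L|_C\to N_{C/Y}\to L^{-1}|_C\to0 .
\]
We have $h^0(L|_C)=d$ because $H^1(\oo_E)=0$. We have $h^0(L^{-1}|_C)=0$ because $H^0(L^{-1})=0$ and $H^1(L^{-2})\cong H^1(L)^\vee=0$. So every tangent space of $M$ has dimension $d$. Thus $M$ is smooth, $M\cong\pp^d$, and the formula follows.
\end{proof}

We call a Calabi--Yau threefold \emph{very general} if every effective divisor class on it stays effective on all sufficiently small deformations. Kuranishi spaces of Calabi--Yau threefolds are smooth, and every line bundle extends over them. By semicontinuity, the fibres are very general outside a countable union of proper analytic subsets. By Theorem~\ref{flop.thm}(1), a flop of a very general threefold is very general.

\begin{proposition}\label{ray.prop}
Let $R$ be the ray of a birational extremal contraction of a very general Calabi--Yau threefold $Y$. Suppose that $\GW_R(Y)=r\,\Phi_e$ for an integer $r\ge0$ and an integral class $e\in R$. Then the contraction is small and $r>0$.
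\end{proposition}

\begin{proof}
Since $R$ is extremal, a sum of effective classes lies in $R$ only if each summand does. Theorem~\ref{mnop} and \eqref{conifold} then give
\[
1+\sum_{0\neq\gamma\in R}\sum_nP_{n,\gamma}\,q^nx^\gamma=\prod_{m\ge1}\bigl(1-(-q)^mx^e\bigr)^{rm}.
\]
Hence $P_{0,\gamma}=0$ for all nonzero $\gamma\in R$. By Proposition~\ref{typeII.prop}, no divisor is contracted to a point.

Suppose that a divisor $E$ is contracted to a curve of genus $g$. All $n_\gamma$ with $\gamma\in R$ are nonnegative, so $g\ge1$ by Theorem~\ref{typeIII.thm}(1). We have $h^0(Y,\oo_Y(E))=1$. As $Y$ is very general, this dimension equals $1$ on all nearby fibres. By Grauert's theorem, $E$ deforms over the whole Kuranishi space. This contradicts Theorem~\ref{typeIII.thm}(2).

So the contraction is small, and $r>0$ by Theorem~\ref{flop.thm}(2).
\end{proof}

\section{Proof of the Theorems}\label{proof.sec}

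\begin{proof}[Proof of Theorem~\ref{nef}]
We keep the notation of \S\ref{sympl.sec} and divide the proof into steps.

\medskip\noindent\textbf{Step 1.} \emph{We choose the deformation and compute a family of cubic polynomials.}

A small change of the K\"ahler form keeps $F$ and the $e_i$ symplectic. So we may assume that $a_i\ne a_j$ whenever $[e_i]\ne[e_j]$. Put $H=[\omega]$. Let $X_t$ be a very general deformation of $X$, so small that $H$ is still a K\"ahler class.

For $S\subset\{1,\dots,k\}$ define
\[
V_S(s)=(H+sD)^3_X+\sum_{i\in S}(s-a_i)^3 .
\]
By \eqref{classes}, the restriction of $H+sD$ to $F$ is $[\omega_0]+sK_0-\sum(a_i-s)e_i$. Hence
\begin{equation}\label{derivative}
\tfrac13V_S'(s)=([\omega_0]+sK_0)^2-\sum_{i\notin S}(a_i-s)^2 .
\end{equation}
Suppose that $s\ge0$ and that $s\le a_i$ for all $i\notin S$. Then Theorem~\ref{four.thm}(1) gives
\begin{equation}\label{increase}
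\tfrac13V_S'(s)\ \ge\ [\omega_0]^2-\sum_{i=1}^ka_i^2=\int_F\omega^2>0 .
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{We run the minimal model program along the ray $H+sD$.}

We construct inductively a model $Y$, a subset $S$ and a number $\sigma\ge0$ such that:
\begin{enumerate}
\item[(a)] $S=\{i: a_i\le\sigma\}$, and $Y$ is obtained from $X_t$ by flopping once each of the distinct rays spanned by the $[e_i]$, $i\in S$, in increasing order of $a_i$;
\item[(b)] $H+\sigma D$ is nef and big on $Y$;
\item[(c)] $(H+sD)^3_Y=V_S(s)$ for all $s$, and $c_2(Y)\cdot D=c_2(X)\cdot D-2|S|$.
\end{enumerate}
We start with $Y=X_t$, $S=\emptyset$ and $\sigma=0$.

Given such data, $Y$ is very general. By Proposition~\ref{gw.prop}, deformation invariance and Theorem~\ref{flop.thm}(3),
\begin{equation}\label{transport}
\GW_R(Y)=\sum_{i:\,[e_i]\in R}\Phi_{e_i}
\end{equation}
for every $D$-negative ray $R$ which contains no $[e_i]$ with $i\in S$. In particular, for $i\notin S$ the class $[e_i]$ has a nonzero invariant, so it is effective on $Y$.

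Let $\tau\in[\sigma,\infty]$ be the supremum of those $s$ for which $H+sD$ is nef on $Y$. Since $(H+sD)\cdot e_i=a_i-s$, we have $\tau\le a_i$ for all $i\notin S$. If $\tau=\infty$ we stop.

Suppose that $\tau<\infty$. By \eqref{increase}, $V_S(\tau)\ge V_S(\sigma)>0$, so $H+\tau D$ is nef and big. The nef cone is polyhedral near this class. Hence there is a birational extremal contraction whose ray $R$ satisfies
\[
(H+\tau D)\cdot R=0,\qquad D\cdot R<0 .
\]

We check that $R$ contains no $[e_i]$ with $i\in S$. If it did, then $a_i=\tau\ge\sigma$. By (a), $[e_i]$ would span the ray flopped last. Then $-R$ would contain the class of a curve on $Y$. So does $R$, which is impossible as $Y$ is projective.

Thus \eqref{transport} applies to $R$. By Proposition~\ref{ray.prop}, the contraction is small and $R$ contains some $[e_i]$. By the choice of $\omega$, the indices with $[e_i]\in R$ are exactly those with $a_i=\tau$. Their common class $e$ has $n_e$ equal to the number of such indices, and all other $n_\gamma$ in $R$ vanish.

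Replace $Y$ by its flop, add these indices to $S$, and replace $\sigma$ by $\tau$. Property (a) is clear. Property (b) holds because $H+\tau D$ is pulled back from the target of the contraction. Property (c) follows from Theorem~\ref{flop.thm}(2).

\medskip\noindent\textbf{Step 3.} \emph{Conclusion of the proof.}

The set $S$ grows at each flop, so the process stops at a model $X'$ with $\tau=\infty$. There $D$ is nef. Moreover $S=\{1,\dots,k\}$, since $\tau\le a_i$ for $i\notin S$.

By (c) and \eqref{derivative}, the derivative of $(H+sD)^3_{X'}$ is $3([\omega_0]+sK_0)^2$. Comparing coefficients of $s^2$ gives $D^3_{X'}=K_0^2$. As $H+\sigma D$ is nef and big, the degree in $s$ of $(H+sD)^3_{X'}$ is $\nu(D)$. Hence $\nu(D)=\kappa(F)+1$.

Finally, the splitting $TX|_F=TF\oplus N_F$ gives
\[
c_2(X)\cdot D=c_2(F)-c_1^2(F)=c_2(F_0)-c_1^2(F_0)+2k .
\]
The formula for $c_2(X')\cdot D$ now follows from (c).
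\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X'$ and $D$ be given by Theorem~\ref{nef}. If $\kappa(F)=2$, then $0<D^3\le v$, so $X'$ belongs to the first class in Theorem~\ref{bound.thm}.

If $\kappa(F)$ is $0$ or $1$, then $\nu(D)$ is $1$ or $2$. By Theorem~\ref{semiample.thm}, a multiple of $D$ defines a fibration of $X'$ onto a curve or a surface. So $X'$ belongs to the second class in Theorem~\ref{bound.thm}. In this case $c_2(X')\cdot D=c_2(F_0)$, so \cite{Ope26} is needed only if $c_2(F_0)=0$.

In all cases $X'$ has one of finitely many deformation types. If $F$ is minimal, then $X'$ is a deformation of $X$.
\end{proof}

\section{Proof of the Corollaries}\label{cor.sec}

We use the following fact from \cite{McD90}. If a symplectic four-manifold is not minimal, or is rational or ruled, then for every tame almost complex structure it contains a pseudoholomorphic sphere on which the canonical class is negative.

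\begin{proof}[Proof of Corollary~\ref{fibration.cor}]
By Theorems~\ref{main}, \ref{nef} and~\ref{semiample.thm}, it suffices to find a minimal symplectic hypersurface $F$ which is not rational or ruled and has $K_F^2=0$.

In case (1) the given hypersurface has $K_F=0$, so it has these properties.

In case (2), call the map $f$. Choose a hyperplane which meets $f$ transversally at some point. By Sard's theorem, a nearby hyperplane is transverse to $f$ everywhere and still meets its image. Let $F$ be a component of its preimage. Then $F$ is $J$-holomorphic, hence symplectic.

The class $K_F=c_1(N_F)$ is represented by the pullback of the Fubini--Study form. It is therefore nonnegative on all $J$-curves in $F$, so $F$ is minimal and not rational or ruled. By transversality, $f|_F$ has real rank at most $2$. Hence $K_F^2=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bmy.cor}]
The class $D$ of Theorem~\ref{nef} is nef on $X'$. By Miyaoka's theorem \cite{Miy87}, $0\le c_2(X')\cdot D=c_2(F_0)-c_1^2(F_0)$.
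\end{proof}

\begin{proof}[Proof of Corollary~\ref{yau.cor}]
If such a $v$ exists, finiteness follows from Theorem~\ref{main}. Conversely, suppose that there are finitely many deformation types. Choose a member of each, and a smooth very ample divisor on it. These finitely many surfaces have ample canonical class, so they are minimal of Kodaira dimension $2$. Take $v$ to be the largest of their numbers $c_1^2$.
\end{proof}

\end{document}
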